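# Rigidity of the $D_4$ relations in Goldman and skein algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chekhov and Mazzocco showed that three geodesic functions on a four-holed sphere satisfy the Poisson relations of the $D_4$ cubic, and they quantised these relations and their braid symmetry. We classify all noncommuting solutions of these relations in the algebra of geodesic functions of any surface, with any boundary values. The classification holds classically and at every quantum parameter that is not a root of unity. It implies that, with one exception, every embedding between two such algebras is an isomorphism, induced up to signs by a homeomorphism. It also determines all homomorphisms between quantum $D_4$ cubics, and it proves the conjecture of Mazzocco and Vidunas on polynomial transformations of the Painlevé VI monodromy manifold.

## 1. Introduction

### 1.1. Setting

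Let $K$ be a field of characteristic zero. Fix $t\in K^\times$ which is either not a root of unity (the *quantum case*) or equal to $1$ (the *Poisson case*).

A *surface* $\Sigma$ is compact, connected and oriented, of genus $g$ with $n\ge0$ holes, and has complexity $\xi=3g-3+n\ge1$. A *curve* is an isotopy class of simple closed curves that are neither contractible nor parallel to a hole. A *multicurve* is a possibly empty disjoint union of curves, with parallel copies allowed.

For $w\in K^n$, let $A=A(\Sigma,w)$ be the Kauffman bracket skein algebra with boundary values $w$ (the sliced skein algebra of [FKL]). The multicurves form a basis. To multiply, place one multicurve over the other and replace each crossing by $t$ times its positive smoothing plus $t^{-1}$ times its negative smoothing. A contractible loop equals $-t^2-t^{-2}$, and a loop around the $j$th hole equals $w_j$.

For $t=1$ this is the algebra of geodesic functions, with Goldman bracket
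$$\{f,g\}=\lim_{t\to1}\frac{gf-fg}{t^2-t^{-2}}.$$
Orbifold points correspond to special values of $w_j$. In the Poisson case, "homomorphism" and "commute" refer to the Poisson structure, and $[f,g]$ means $\{f,g\}$.

Let $N$ be a nonzero integer. In the Poisson case we allow any $N\in K^\times$. Put $s=t^N$ (so $s=1$ in the Poisson case) and $\tau=s+s^{-1}$. In the quantum and Poisson cases respectively, define
$$f*g=\frac{s\,fg-s^{-1}gf}{s-s^{-1}},\qquad f*g=fg-\frac2N\{f,g\}.$$

**Definition.** A *triple of level $N$* consists of $a,b,c\in A$, not all commuting, such that
$$a*b=\tau c+\omega_c,\qquad b*c=\tau a+\omega_a,\qquad c*a=\tau b+\omega_b,\tag{1}$$
where $\omega_a,\omega_b,\omega_c\in A$ commute with $a,b,c$. Its *parameters* are $\omega_a,\omega_b,\omega_c$ and
$$\Omega=s\,abc-s^2a^2-s^{-2}b^2-s^2c^2-s\,\omega_aa-s^{-1}\omega_bb-s\,\omega_cc.\tag{2}$$

For $N=2$, the relations (1) are those of [CM, Theorem 2.1 and §3], with $q=t^{-4}$. For $t=1$, equation (2) is the $D_4$ cubic.

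The standard examples lie in *small subsurfaces*. These are incompressible subsurfaces $Y\subset\Sigma$ that are one-holed tori (put $e=1$) or four-holed spheres (put $e=2$). Write $p=t^e$. Each boundary component $\delta_i$ of $Y$ is an element of $A$, either a curve or a scalar $w_j$.

The nonempty multicurves of $Y$ are indexed by the nonzero $u\in\mathbb Z^2/\pm$, with intersection numbers $e|\det(u,v)|$. Orient $\mathbb Z^2$ so that, when $\det(u,v)>0$, smoothing all crossings of $u$ over $v$ positively gives $u+v$. If $u$ consists of $k$ copies of a curve $\alpha$, put $G_u=T_k(\alpha)$, where $T_k(X+X^{-1})=X^k+X^{-k}$.

If $\det(u,v)=1$, then $(G_u,G_v,G_{u+v})$ is a triple of level $e$ [BP, CM]. We call it *basic*. Its parameters are $(\rho_u,\rho_v,\rho_{u+v},\Omega_Y)$, where $\rho_u$ depends only on $u$ modulo $2$. They are as follows.

* On the torus, $\rho_u=0$ and $\Omega_Y=\delta-t^2-t^{-2}$.
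* On the sphere, $\rho_u=\delta_i\delta_j+\delta_k\delta_l$ if $u$ separates $\{i,j\}$ from $\{k,l\}$, and $\Omega_Y=\delta_1\delta_2\delta_3\delta_4+\sum\delta_i^2-(t^2+t^{-2})^2$.

When $Y=\Sigma$, relations (1) and (2) with these parameters are a presentation of $A$ [BP].

### 1.2. Previous results

The main theorem of [CM] exhibits the basic triple on the four-holed sphere. The same paper shows that the braid group acts on the classical and quantum relations. The quantum relations are those of Zhedanov's Askey–Wilson algebra [Zh], and also of the spherical double affine Hecke algebra of rank one [Ob]. Terwilliger [Te] proved that the resulting action of $PSL_2(\mathbb Z)$ on the universal Askey–Wilson algebra is faithful.

The strongest converse statements I know concern commutative algebras.

* Èl'-Huti [El] and Cantat–Loray [CL] determined the automorphisms of the cubic surfaces.
* Marché–Simon [MS1] determined the automorphisms of the $SL_2$ character variety of a closed surface. Kim [Ki] treated punctured surfaces with $(g,n)\neq(1,2)$, for automorphisms of the whole family that fix the boundary traces.
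* Mazzocco–Vidunas [MV] classified the transformations between the cubics given by polynomials of degree two. They found the quadratic and quartic Painlevé transformations and one isogeny. They conjectured that, apart from further isogenies, nothing new occurs in higher degree.

### 1.3. New results

**Theorem A.** *The level of any triple in $A(\Sigma,w)$ is an integer. Exchanging $a$ and $b$ changes its sign, so suppose that $(a,b,c)$ has level $N>0$. Then there are a small subsurface $Y$ and $u,v\in\mathbb Z^2$ with $e\det(u,v)=N$ such that, after an even number of sign changes,*
$$(a,b,c)=(G_u,G_v,G_{u+v}).$$
*Conversely, let $\det(u,v)>0$ and $L=\mathbb Zu+\mathbb Zv$. Then $(G_u,G_v,G_{u+v})$ is a triple of level $e\det(u,v)$ if and only if one of the following holds:*

1. *$L=\mathbb Z^2$;*
2. *$L$ has index $2$, and $\rho$ vanishes on the two classes modulo $2$ outside $L$;*
3. *$L=2\mathbb Z^2$, and all three $\rho$'s vanish;*
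4. *all three $\rho$'s vanish, and $\Omega_Y=-2(p^2+p^{-2})$.*

**Theorem B.** *Let $\varphi:A(\Sigma,w)\to A(\Sigma',w')$ be an injective homomorphism, for arbitrary surfaces and boundary values. Then one of the following holds.*

* *$\varphi$ is an isomorphism, and there is an orientation-preserving homeomorphism $\Phi:\Sigma\to\Sigma'$ with $\varphi(\gamma)=\pm\Phi(\gamma)$ for every curve $\gamma$.*
* *$\Sigma$ is a four-holed sphere, $\Sigma'$ is a one-holed torus, and $\varphi$ sends a basic triple to a triple of type 2, up to signs.*

*In particular, every injective endomorphism of $A(\Sigma,w)$ is an automorphism.*

Now take $K=\mathbb C$. For $r\in\mathbb C^4$, let $A_r$ be the algebra defined by (1) and (2) with $N=2$ and parameters $r$. In the Poisson case it is the coordinate ring of
$$M_r:\quad a^2+b^2+c^2-abc+r_1a+r_2b+r_3c+r_4=0.$$
Let $\mathcal G=(\mathbb Z/2)^2\rtimes PSL_2(\mathbb Z)$ be the group generated by the even sign changes and the braid moves of §2.

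**Corollary C.** *Every homomorphism $A_r\to A_{r'}$ either has image $\mathbb C$ or is an isomorphism given by an element of $\mathcal G$. Hence $\operatorname{Aut}A_r$ is the stabiliser of $r$ in $\mathcal G$. Moreover, $A_r\cong A_{r'}$ exactly when $r_4=r_4'$ and the other three parameters agree up to a permutation and an even sign change. In the quantum case, the automorphism group of the universal Askey–Wilson algebra is $\mathcal G$.*

**Corollary D (the Mazzocco–Vidunas conjecture).** *Up to permutations, even sign changes and braid moves on both sides, every dominant polynomial map $M_{r'}\to M_r$ is one of the following:*

* *the identity;*
* *the quadratic map $(a,\ b^2-2,\ bc-a-r_1')$, when $r_2'=r_3'=0$;*
* *the quartic map $(a^2-2,\ b^2-2,\ c^2-2)$, when $r_1'=r_2'=r_3'=0$;*
* *a self-map of $M_{(0,0,0,-4)}=(\mathbb C^\times)^2/\text{inversion}$ induced by an isogeny.*

To my knowledge these four statements are new. Unlike [El, CL, MS1, Ki], they cover quantum algebras and maps not assumed to be invertible. Unlike [MV], they have no degree bound. Theorem B does not subsume [MS1, Ki]: in the Poisson case it assumes that the bracket is preserved, and it does not list the possible signs.

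The proof uses the degree functions attached to measured laminations, an idea taken from Marché–Simon [MS1, MS2]. The new step is an application of Stokes' theorem on the space of measured laminations (§4). It forces each entry of a triple to be a polynomial in a single curve.

## 2. Braid moves

Define $c'$ by $b*a=\tau c'+\omega_c$. The *braid moves* are generated by the rotation $(a,b,c)\mapsto(b,c,a)$ and the *flip* $(a,b,c)\mapsto(b,a,c')$.

We use the following facts from [CM, §§2–3] and [Te, §§3, 6]. Terwilliger's generators are $-a,-b,-c$.

* Braid moves send triples to triples of the same level.
* They permute the $\omega$'s along with the entries, with $\omega_{c'}=\omega_c$.
* They preserve $\Omega$, and $\Omega$ commutes with $a,b,c$.

Even sign changes also preserve triples and $\Omega$. Directly from the definitions,
$$ab=sc+s^{-1}c'+\omega_c,\qquad ba=s^{-1}c+sc'+\omega_c,\tag{3}$$
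$$c'c=s^2a^2+s^{-2}b^2+s\,\omega_aa+s^{-1}\omega_bb+\Omega,\tag{4}$$
$$(a*b)*a=\tau^2b+\tau\omega_b+\omega_ca.\tag{5}$$

No two entries of a triple commute. Indeed, if $a$ and $b$ commuted, then $c=(ab-\omega_c)/\tau$ would commute with both.

On basic triples, rotation and flip act by $(u,v)\mapsto(v,-u-v)$ and $(u,v)\mapsto(v,-u)$. These generate $SL_2(\mathbb Z)$, so the braid moves act transitively on the basic triples of $Y$.

## 3. Leading terms

Let $ML$ be the space of measured laminations with compact support in the interior of $\Sigma$. For a multicurve $\mu$, write $i_\mu=i(\mu,\cdot)$. We use the following standard parts of Thurston's theory [FLP, Exposés 5, 6, 11], [PH, Chapter 3].

**(T1)** The space $ML\setminus\{0\}$ is a piecewise linear manifold, and its space of rays is a sphere of dimension $2\xi-1$. It is covered by finitely many train track cones. Thurston's symplectic form $\varpi$ is constant in each cone and is preserved by the transition maps. Each $i_\mu$ is continuous, homogeneous and piecewise linear, with finitely many pieces. Weighted curves are dense in $ML$. A lamination is determined by its intersection numbers with a suitable finite set $\Gamma$ of curves.

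**(T2)** A pants decomposition $\alpha_1,\dots,\alpha_\xi$ gives Dehn–Thurston coordinates $(m_j,t_j)\in\mathbb R^2/\pm$ on $ML$, with $m_j=i_{\alpha_j}$. If $m_j=0$, the lamination contains $\alpha_j$ with weight $|t_j|$.

**(T3)** Collapse the holes to marked points. Almost every $\lambda\in ML$ is represented by a measured foliation $\mathcal F$ without saddle connections, with one-pronged singularities at the marked points and three-pronged singularities elsewhere. (On the one-holed torus, $\mathcal F$ is a linear foliation.) Every multicurve can be isotoped to be transverse to $\mathcal F$. The measure of a closed transversal equals its intersection number with $\lambda$.

**(T4)** For such $\lambda$, let $\hat\Sigma$ be the double cover orienting $\mathcal F$. The weight space of a chart at $\lambda$ is the anti-invariant part of $H_1(\hat\Sigma;\mathbb R)$, and $\varpi$ is half the intersection form. Let $\mu$ be transverse to $\mathcal F$, and orient its preimage $\hat\mu$ to cross the leaves positively. Then $i_\mu=\varpi(\cdot,\hat\mu)$ near $\lambda$.

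We also write $\{\,,\}$ for the Poisson bracket of $\varpi$. By (T4), with the appropriate sign convention,
$$\{i_\mu,i_\nu\}(\lambda)=\tfrac12\,\hat\mu\cdot\hat\nu.\tag{6}$$

For $f=\sum f_\mu\mu\in A$, define its *degree* by
$$h_f=\max\{i_\mu:f_\mu\ne0\},\qquad h_0=-\infty.$$
For closed surfaces in the Poisson case, the next lemma is contained in [MS1, MS2]. A related formula for one lexicographic order is in [FKL].

**Lemma 1.** *Almost every $\lambda$ (we say* generic*) has the following properties for all nonzero $f,g\in A$.*

1. *$h_f$ is linear near $\lambda$, and $h_f(\lambda)>0$ unless $f\in K$.*
2. *$h_{fg}(\lambda)=h_f(\lambda)+h_g(\lambda)$.*
3. *The number $\sigma=\{h_f,h_g\}(\lambda)$ is an integer. It vanishes if $f$ and $g$ commute.*
4. *If $h_{f*g}(\lambda)<h_f(\lambda)+h_g(\lambda)$, then $\sigma=-N$.*

*Proof.* Suppose $i_\mu=i_\nu$ on a nonempty open cone $U$. By (T2), the zero set of each $i_\gamma$ is nowhere dense. So there is a curve $\delta\in U$ meeting every curve of $\Gamma$. A high power of the Dehn twist along $\delta$ carries $\Gamma$ into $U$. The image of $\Gamma$ still determines laminations, so $\mu=\nu$.

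Hence, for almost every $\lambda$, the numbers $i_\mu(\lambda)$ are pairwise distinct, all $i_\mu$ are linear near $\lambda$, and (T3) holds. Fix such a $\lambda$. Each nonzero $f$ then has a unique leading multicurve, and assertion 1 follows.

Make two multicurves $\mu,\nu$ transverse to $\mathcal F$ and to each other. Near a crossing, regard the leaves as horizontal. One smoothing gives two strands on which the height is monotone. The other gives a cup and a cap.

Choosing the monotone smoothing everywhere gives a transverse system $\mu\oplus\nu$. Each of its components has positive intersection number with $\lambda$, so none is contractible or peripheral. Its degree at $\lambda$ is $i_\mu(\lambda)+i_\nu(\lambda)$. Every other state contains a cap, and pushing the cap down strictly decreases the transverse measure. Therefore, modulo terms of smaller degree,
$$\mu\nu\equiv t^\sigma\,(\mu\oplus\nu),\qquad \nu\mu\equiv t^{-\sigma}\,(\mu\oplus\nu).$$
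Here $\sigma$ is the sum of the signs of the crossings, with both strands locally oriented upwards. Thus $\sigma=\frac12\hat\mu\cdot\hat\nu$, which equals $\{i_\mu,i_\nu\}(\lambda)$ by (6).

Introduce the notation
$$\langle m\rangle=\frac{t^m-t^{-m}}{s-s^{-1}}\quad\text{(quantum case)},\qquad \langle m\rangle=\frac mN\quad\text{(Poisson case)}.$$
This vanishes only for $m=0$. The coefficient of $\mu\oplus\nu$ in $\mu*\nu$ is $\langle N+\sigma\rangle$. Its coefficient in $[\mu,\nu]$ is a nonzero multiple of $\langle\sigma\rangle$. Applying these formulas to the leading multicurves of $f$ and $g$ proves assertions 2–4. ∎

**Lemma 2.** *If $h_f$ vanishes on a cone of dimension $2\xi-1$, then $f$ is a polynomial in one curve.*

*Proof.* Every curve occurring in $f$ has zero intersection with that cone. So it suffices to show that $\{i_\alpha=i_\beta=0\}$ has dimension at most $2\xi-2$ for distinct curves $\alpha,\beta$. We use (T2).

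If they are disjoint, take $\alpha_1=\alpha$ and $\alpha_2=\beta$. The set is then $\{m_1=m_2=0\}$. If they intersect, take $\alpha_1=\alpha$. The set is then contained in $\{m_1=t_1=0\}$. ∎

## 4. The Stokes argument

Given a triple, define functions on $ML$ by
$$x=h_a,\quad y=h_b,\quad z=h_c,\quad H=\max(x,y,z),$$
$$Q=\max(0,h_{\omega_a},h_{\omega_b},h_{\omega_c},h_\Omega),\qquad \ell=\sum_{\gamma\in\Gamma}i_\gamma.$$
The function $\ell$ is positive away from $0$.

Triangulate $ML$ by finitely many simplicial cones, each lying in a chart, on which these functions and $\max(H,Q)$ are linear. Call a top-dimensional cone *active* if $H>Q$ on its interior. On all other top-dimensional cones, $H\le Q$.

**Lemma 3.** *On an active cone $C$ we have $x+y+z=2H$, and exactly one of $x,y,z$ is identically equal to $H$. Define*
$$\theta_C=\begin{cases}x&\text{if }z=H,\\ H+y&\text{if }x=H,\\ 2H+z&\text{if }y=H.\end{cases}$$
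*Then $\{H,\theta_C\}=-N$ and $\{H,Q\}=0$ on $C$, and $N$ is an integer. On the intersection of two active cones, the two functions $\theta$ agree, except that they may take the values $0$ and $3H$ where $x=0$.*

*Proof.* Evaluate degrees in (2) at a generic interior point of $C$. There $x,y,z>0$. The terms $\Omega,\omega_aa,\omega_bb,\omega_cc$ have degree less than $2H$.

If $x+y+z>2H$, then $abc$ is the unique term of largest degree. If $x+y+z<2H$, then only one of $x,y,z$ equals $H$, and the corresponding square is the unique term of largest degree. Both are impossible. So $x+y+z=2H$, and exactly one of the three numbers equals $H$. By linearity and density of generic points, the first assertion holds on $C$.

Suppose $z=H$. Then $c*a=\tau b+\omega_b$ has degree at most $\max(y,Q)<z+x$. Lemma 1 gives $\{z,x\}=-N$, and shows that this number is an integer. The other two cases follow by rotation.

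On $C$, the function $H$ is the degree of an entry, and $Q$ is zero or the degree of a parameter. Entries commute with parameters, so $\{H,Q\}=0$.

It remains to compare the three formulas. If $z=x=H$, then $y=0$, and the first two both give $H$. If $x=y=H$, then $z=0$, and the last two both give $2H$. If $y=z=H$, then $x=0$, and the first and last give $0$ and $3H$. ∎

**Lemma 4.** *Suppose there is an active cone. Then there are no integers $k_C$ for which the functions $\theta_C+3k_CH$ agree on every facet shared by two active cones.*

*Proof.* Suppose there are, and write $\theta$ for the modified functions. For $\varepsilon>0$, consider the form
$$(H-Q)(1-H)\,\theta\,\exp(-\varepsilon\ell)\;dH\wedge\varpi^{\xi-1}$$
on each polyhedron $P_C=C\cap\{H\le1\}$ with $C$ active. Orient these polyhedra by $\varpi^\xi$, which defines a global orientation by (T1). The form is smooth on $P_C$ and decays exponentially, so Stokes' theorem applies.

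Sum the boundary integrals over all active cones. The form vanishes on $\{H=1\}$. It also vanishes on a facet shared with an inactive cone, since $H=Q$ there. The two contributions of a facet shared by active cones cancel. So the sum is zero.

For any function $F$, the form $dF\wedge dH\wedge\varpi^{\xi-1}$ is a fixed nonzero multiple of $\{H,F\}\varpi^\xi$. By Lemma 3 we obtain
$$0=\sum_C\int_{P_C}(H-Q)(1-H)\exp(-\varepsilon\ell)\,\bigl(N+\varepsilon\,\theta\,\{H,\ell\}\bigr)\,\varpi^\xi.$$
The function $\theta$ is bounded on the $P_C$, because $0\le\theta_C\le3H\le3$. The bracket $\{H,\ell\}$ takes finitely many values. So for small $\varepsilon$ the integrand has the sign of $N$ throughout the interior of every $P_C$. This is a contradiction. ∎

**Proposition 5.** *The level of a triple is an integer, and each entry is a polynomial in one curve.*

*Proof.* By rotation it suffices to treat $a$. Braid moves give a sequence $(b_j)_{j\in\mathbb Z}$, with $b_0=b$ and $b_1=c$, such that each $(a,b_j,b_{j+1})$ is a triple with flip $(b_j,a,b_{j-1})$. All these triples have the same function $Q$.

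Put $d_j=[a,b_j]\neq0$. By (3),
$$a\,d_j=s\,d_{j+1}+s^{-1}d_{j-1}.$$
At a generic $\lambda$, one of $d_{j\pm1}$ therefore has degree at least $h_{d_j}(\lambda)+h_a(\lambda)$. Since $h_a(\lambda)>0$, the degrees of the $d_j$ are unbounded. As $h_{d_j}\le h_a+h_{b_j}$, so are those of the $b_j$.

Replacing $(b,c)$ by a suitable $(b_j,b_{j+1})$, we may thus assume $H(\lambda)>Q(\lambda)$. Then an active cone exists, and $N\in\mathbb Z$ by Lemma 3.

By Lemma 4 with all $k_C=0$, the functions $\theta_C$ disagree on some facet. By Lemma 3, $x=h_a$ vanishes on that facet. Now apply Lemma 2. ∎

## 5. Proof of Theorem A

From now on $N>0$.

### 5.1. The polynomials are Chebyshev polynomials

Fix a curve $\alpha$. Let $F_n$ be the span of the multicurves $\mu$ with $i(\alpha,\mu)\le n$, and put $\mathrm{gr}_n=F_n/F_{n-1}$.

For $i(\alpha,\mu)=n\ge1$, let $Z\mu$ be the result of smoothing all crossings of $\alpha$ over $\mu$ positively, in minimal position. (This is Luo's product of $\alpha$ and $\mu$.) The operation $Z$ shifts the Dehn–Thurston twist coordinate along $\alpha$ by one. Hence $\mathrm{gr}_n$ is a free $K[Z^{\pm1}]$-module.

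A state that uses both kinds of smoothing has a strand that turns back in the annulus around $\alpha$, so it lies in $F_{n-1}$. Thus left and right multiplication by $\alpha$ act on $\mathrm{gr}_n$ as
$$t^nZ+t^{-n}Z^{-1}\qquad\text{and}\qquad t^{-n}Z+t^nZ^{-1}.$$

Let $a=f(\alpha)$ have degree $k\ge1$ in $\alpha$, and write $f(X+X^{-1})=\sum_{|j|\le k}f_jX^j$. Then the operators $a*(\cdot)$ and $(\cdot)*a$ act on $\mathrm{gr}_n$ as
$$\sum_jf_j\langle N+nj\rangle Z^j\qquad\text{and}\qquad\sum_jf_j\langle N-nj\rangle Z^j.\tag{7}$$
The Poisson case follows by letting $t\to1$. Similarly, $[a,\cdot]$ acts as a nonzero multiple of $\sum f_j\langle nj\rangle Z^j$, which is injective. This proves:

**Lemma 6.** *An element commuting with a nonconstant polynomial in $\alpha$ is a combination of multicurves disjoint from $\alpha$.* ∎

Now let $(a,b,c)$ be a triple. By Proposition 5, its entries are polynomials of degrees $k,l,m\ge1$ in curves $\alpha,\beta,\gamma$. These curves intersect pairwise, since no two entries commute.

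Put $n=l\,i(\alpha,\beta)$, so that $b$ has nonzero class in $\mathrm{gr}_n$. By (5) and Lemma 6, the product of the two Laurent polynomials in (7) is $\tau^2$. So each is a monomial.

In the first polynomial, the term $j=k$ is nonzero. Since $f_{-k}=f_k\ne0$, the vanishing of the term $j=-k$ gives $N=nk$. The vanishing of the remaining terms gives $f_j=0$ for $|j|<k$. Finally, $\langle2N\rangle=\tau$ gives $f_k^2=1$. By rotation,
$$a=\eta_aT_k(\alpha),\quad b=\eta_bT_l(\beta),\quad c=\eta_cT_m(\gamma),\qquad N=kl\,i(\alpha,\beta),$$
with signs $\eta_a,\eta_b,\eta_c$. Reading $a*b=\tau c+\omega_c$ in $\mathrm{gr}_n$ gives
$$\eta_c=\eta_a\eta_b,\qquad \gamma^m=Z^k\beta^l.\tag{8}$$
After an even number of sign changes, all three signs are positive.

### 5.2. The curves lie in a small subsurface

Put $\alpha$ and $\beta$ in minimal position. Let $Y$ be a regular neighbourhood of $\alpha\cup\beta$ together with its complementary discs. By (8), $Y$ contains $\gamma$.

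Let $R$ be the polynomial ring on the distinct curves of $\Sigma$ that occur in $\partial Y$. The multicurves of $\Sigma$ contained in $Y$ span a subalgebra $A_Y$. It is free over $R$, with the multicurves of the surface $Y$ as a basis. So $A_Y$ embeds in the algebra $A(Y,\delta)$ over the field $K'=\operatorname{Frac}R$, where $\delta$ lists the boundary components.

The parameters of the triple lie in $A_Y$. By Lemma 6 they are combinations of multicurves disjoint from $\alpha$ and $\beta$. Since $\alpha$ and $\beta$ fill $Y$, the parameters lie in $R$.

Apply §4 to the triple in $A(Y,\delta)$. Now $Q=0$, and $H>0$ away from the origin because $\alpha$ and $\beta$ fill $Y$. So every top-dimensional cone is active. By Lemma 3, the functions $\theta_C/H$ define a continuous map from the sphere of rays $S^{2\xi(Y)-1}$ to $\mathbb R/3\mathbb Z$.

If $\xi(Y)\ge2$, this sphere is simply connected and the map lifts to $\mathbb R$. On each cone the lift has the form $\theta_C/H+3k_C$, contradicting Lemma 4. Thus $\xi(Y)=1$, so $Y$ is small.

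Let $u,v$ be the classes of $\alpha^k,\beta^l$, chosen with $\det(u,v)>0$. Then $N=e\det(u,v)$, and (8) says that $c=G_{u+v}$. This proves the first part of Theorem A.

### 5.3. Necessity of the conditions on $L$

We work in $A(Y,\delta)$ and enlarge $K'$ to its algebraic closure.

By (8), the first two entries of a triple determine the third. So braid moves act on a triple $(G_u,G_v,G_{u+v})$ by the substitutions given in §2 for basic triples. Being a triple therefore depends only on $L$. By the Smith normal form, we may choose oriented coordinates with
$$u=(k,0),\qquad v=(0,l),\qquad k\mid l.$$
Let $(\alpha,\beta,\gamma)$ be the basic triple with classes $(1,0),(0,1),(1,1)$.

We use the Askey–Wilson difference operator [Zh, Ob, Ko]. For all values of $\delta$, it gives a homomorphism from $A(Y,\delta)$ to the ring $K'(X)[E^{\pm1}]$, where $EX=p^2XE$, of the form
$$\alpha\mapsto X+X^{-1},\qquad \beta\mapsto E+B(X)+C(X)E^{-1}.$$
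Here $B$ and $C$ are rational functions, and the coefficient of the forward shift has been absorbed into $E$. In the Poisson case $\{X,E\}=\frac e2XE$, and the homomorphism comes from parametrising the cubic as a conic over $K'(X)$.

The constant term of (5) for the basic triple gives
$$\bigl(\alpha^2-(p+p^{-1})^2\bigr)B=(p+p^{-1})\rho_\beta+\rho_\gamma\alpha.\tag{9}$$

Suppose $(G_u,G_v,G_{u+v})$ is a triple of level $N=ekl$. Write the image of $b=T_l(\beta)$ as $\sum b_j(X)E^j$. The image of $a$ is $X^k+X^{-k}$.

On $K'(X)E^j$, the operator $(a*\cdot)*a$ is multiplication by a Laurent polynomial in $X$. The coefficient of $X^{2k}$ in this polynomial is
$$p^{2jk}\langle N-ejk\rangle\langle N+ejk\rangle.$$
If $j\ne0$ and $b_j\ne0$, then (5) says that the polynomial is the constant $\tau^2$. Hence $b_j=0$ unless $j\in\{0,\pm l\}$.

For a nonzero rational function $F$, the sum $\sum_{i=0}^{l-1}F(p^{2i}X)$ is nonzero. Indeed, if $F$ has degree $d$ at infinity, its leading coefficient is multiplied by $\sum_ip^{2id}\ne0$. We use this twice.

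* If $l\ge2$, then $0=b_{l-1}=\sum_iB(p^{2i}X)$. So $B=0$, and (9) gives $\rho_\beta=\rho_\gamma=0$.
* If $l\ge3$, then also $0=b_{l-2}=\sum_i\bigl(C(p^{2i}X)-1\bigr)$, because $T_l(\beta)=\beta^l-l\beta^{l-2}+\cdots$. So $C=1$.

For $(k,l)=(1,2)$ we obtain condition 2. For $(k,l)=(2,2)$, any curve of $Y$ can play the role of $\beta$, so we obtain condition 3.

For $l\ge3$, the curves $\alpha,\beta$ map to $X+X^{-1}$ and $E+E^{-1}$. Substitution in (1) and (2) gives $\rho_\alpha=0$ and $\Omega_Y=-2(p^2+p^{-2})$. This is condition 4.

### 5.4. Sufficiency

The elements $G_u$ and $G_v$ never commute, by Lemma 6. So only the relations need checking. Case 1 is the basic case.

In case 4, $A(Y,\delta)$ has the presentation of the skein algebra of the closed torus at parameter $p$ [BP]. The curves correspond, since both sets are generated by braid moves. The formula of Frohman and Gelca [FG],
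$$G_uG_v=p^{\det(u,v)}G_{u+v}+p^{-\det(u,v)}G_{u-v},\tag{10}$$
and its limit at $t=1$ give (1) with all $\omega$'s zero.

For cases 2 and 3, let $(a,b,c)$ be any triple of level $N$ with $\omega_b=\omega_c=0$. Braid moves give triples $(a_j,b,a_{j+1})$ for $j\in\mathbb Z$, with $a_0=a$ and $a_1=c$. Applying (3) twice gives, for even $j$,
$$a_jT_2(b)=s^2a_{j+2}+s^{-2}a_{j-2}+\tau\omega_a.\tag{11}$$
Applying (4) to $(b,c,a)$ gives
$$a_2a_0=s^2T_2(b)+s^{-2}T_2(c)+\kappa,\qquad \kappa=\Omega+2(s^2+s^{-2}).\tag{12}$$
The reversed products are given by the same formulas with $s$ inverted. In the Poisson case, the Leibniz rule gives $\{a_j,b^2\}=N(a_{j-2}-a_{j+2})$ and $\{a_2,a_0\}=N(c^2-b^2)$.

In both cases, $(a_0,T_2(b),a_2)$ satisfies (1) at level $2N$, with $\omega$'s equal to $(\tau\omega_a,\kappa,\tau\omega_a)$. Applied to a basic triple, this proves case 2. If also $\omega_a=0$, we can apply the construction again to $(T_2(b),a_2,a_0)$. The resulting lattice is $2\mathbb Z^2$, which proves case 3. Theorem A is proved. ∎

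We record the parameters of a type 2 triple on a one-holed torus with boundary $\delta$. Up to order, its $\omega$'s are $(0,\kappa,0)$ with $\kappa=\delta+t^2+t^{-2}$. Multiplying $G_{(2,2)}$ twice by $G_{(0,1)}$, using (11) and (12), gives
$$G_{(2,2)}G_{(0,2)}=t^4G_{(2,4)}+t^{-4}G_{(2,0)}+(t^2+t^{-2})\kappa.$$
By (4), the fourth parameter is therefore
$$(t^2+t^{-2})\kappa-2(t^4+t^{-4}).\tag{13}$$
Thus all four parameters have degree at most one in $\delta$.

## 6. Proof of Theorem B

Every curve $\gamma$ of $\Sigma$ belongs to a basic triple. Since $\varphi$ is injective, it sends triples to triples of the same level. By Theorem A, $\varphi(\gamma)$ is a nonconstant polynomial in a unique curve $\psi(\gamma)$ of $\Sigma'$.

Let $P$ be a pants decomposition of $\Sigma$. Its curves commute and are algebraically independent. So their images under $\psi$ are disjoint, by Lemma 6, and distinct. On the polynomial ring $K[P]$, the map $\varphi$ substitutes a nonconstant polynomial in $\psi(\gamma)$ for each variable $\gamma$.

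We will use the following observation about a small subsurface.

$(\dagger)$ *Every curve of the ambient surface that occurs in its boundary occurs in one of its parameters. For a four-holed sphere, it occurs in some parameter with degree two.*

For the torus, use $\Omega_Y$. For the sphere, use $\Omega_Y$ if the curve occurs once in the boundary, and use $\delta_1\delta_2+\delta_3\delta_4$ if it occurs as $\delta_1=\delta_2$.

Fix $\alpha\in P$. Let $Y$ be the piece containing $\alpha$ when $\Sigma$ is cut along $P\setminus\{\alpha\}$. It is small, so its basic triples have level $1$ or $2$. By Theorem A, the image of one of them is, up to signs, of one of two kinds:

* a basic triple in a subsurface $Y'$ of the same type as $Y$;
* a type 2 triple in a one-holed torus $Y'$, where $Y$ is a four-holed sphere.

**The second kind.** By the computation leading to (13), the image parameters have degree at most one. By $(\dagger)$, no component of $\partial Y$ is then a curve of $\Sigma$, so $Y=\Sigma$. Hence $\kappa$ is a scalar, and so $Y'=\Sigma'$. This is the exceptional case of the theorem.

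**Surjectivity.** Assume that only the first kind occurs. Braid moves show that $\varphi$ sends the curves of $Y$ onto the curves of $Y'$, up to signs.

By $(\dagger)$, every curve in $\partial Y'$ belongs to $\psi(P\setminus\{\alpha\})$. By Lemma 6, each curve of $\psi(P\setminus\{\alpha\})$ is disjoint from all curves of $Y'$, so it is not itself a curve of $Y'$. Thus $Y'$ is one of the pieces obtained by cutting $\Sigma'$ along $\psi(P\setminus\{\alpha\})$.

It follows that the pieces of $\Sigma'\setminus\psi(P)$ adjacent to $\psi(\alpha)$ are pairs of pants. This holds for every $\alpha\in P$. Since $\Sigma'$ is connected, every piece is adjacent to some $\psi(\alpha)$. So $\psi(P)$ is a pants decomposition.

Moreover, any pants decomposition that differs from $\psi(P)$ in one curve is again the image of a pants decomposition, because all curves of $Y'$ are images. The pants graph is connected, by the theorem of Hatcher and Thurston (see [Ha]). Hence every curve of $\Sigma'$ lies in the image of $\varphi$. Curves generate $A(\Sigma',w')$, so $\varphi$ is an isomorphism, and $\varphi(\gamma)=\pm\psi(\gamma)$ for all $\gamma$.

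**The homeomorphism.** The bijections $\psi$ and $\psi^{-1}$ preserve disjointness and basic triples of each level. In particular they preserve pairs of curves meeting once, and hence they preserve nonseparating curves.

If $\xi=1$, choose an orientation-preserving homeomorphism that agrees with $\psi$ on one basic triple. By braid moves, it agrees with $\psi$ on all curves.

If $\xi\ge2$, we use the theorem of Ivanov, Korkmaz and Luo in the form given in [Lu]. It says that an isomorphism of curve complexes which matches separating curves with separating curves is induced by a homeomorphism. (The two exceptional pairs of distinct surfaces with isomorphic complexes each consist of a planar and a nonplanar surface, so they are excluded.)

This homeomorphism preserves orientation. Otherwise it would send a basic triple to some $(G_u,G_v,G_{u-v})$ with $\det(u,v)=1$, contrary to (8). ∎

## 7. Proofs of the corollaries

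The map from $w\in\mathbb C^4$ to the parameters $r\in\mathbb C^4$ of the four-holed sphere is surjective [CL]. So each $A_r$ is the algebra $A(\Sigma,w)$ of a four-holed sphere.

**Proof of Corollary C.** Let $a,b,c\in A_{r'}$ be the images of the generators.

Suppose they commute. Then $ab=\tau c+r_3$, and cyclically. If $c$ were not a scalar, the degrees at a generic lamination would satisfy
$$x+y=z>0,\qquad y+z\le x,\qquad z+x\le y.$$
This is impossible. By rotation, all three are scalars, and the image is $\mathbb C$.

Otherwise they form a triple of level $2$. The only small subsurface is $\Sigma$ itself, with $e=2$. By Theorem A, the triple is basic up to an even sign change. So it is obtained from the generators of $A_{r'}$ by a unique element of $\mathcal G$. This proves the assertions about $A_r$.

The universal Askey–Wilson algebra $\Delta$ is defined by (1) with central $\omega$'s. It is free over the polynomial ring on its four parameters [Te, §7]. So it embeds in $A(\Sigma,w)$ over the field $\mathbb C(w_1,\dots,w_4)$. By the same argument, every endomorphism of $\Delta$ with noncommutative image belongs to $\mathcal G$. ∎

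**Proof of Corollary D.** We first show that a dominant map rescales the bracket by a constant. This property is used without proof in [MV].

The projective closure of $M_r$ has only Du Val singularities. It is smooth along the triangle at infinity, which is an anticanonical divisor with normal crossings [Ob, CL]. So on any resolution of $M_r$, the space of $2$-forms with logarithmic poles at infinity is one-dimensional. It is spanned by the residue form, which is the inverse of the Poisson bracket.

A dominant map $M_{r'}\to M_r$ lifts to suitable resolutions, and logarithmic forms pull back to logarithmic forms [De]. So the map multiplies the residue form by a constant. The constant is nonzero because the map is dominant.

The pulled-back coordinates therefore form a triple of some level $N\in\mathbb C^\times$. Theorem A applies. By §§5.3–5.4, its four cases give the four listed maps. ∎

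**Remark.** The hypothesis on $t$ cannot be dropped in the quantum case. Suppose $p$ is a root of unity of order $m$, and take $Y=\Sigma$ with the parameters of case 4. By (10), the assignment $G_u\mapsto G_{(m+1)u}$ defines an injective algebra endomorphism that is not surjective.
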